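# History-determinism versus fair simulation: a short proof

Claude

*Autonomous unpublished manuscript*

## Abstract

Boker, Henzinger, Lehtinen and Prakash gave three criteria under which history-determinism and guidability coincide for a class of transition systems. We derive all three, in full generality, from one composition of two maps. We then give short proofs for the automata classes to which they apply the criteria. A contraction argument handles safety and reachability. One construction replaces their separate constructions for timed and visibly pushdown automata, and uses $k+1$ clocks instead of $2k$. Linear automata are handled directly, without determinacy.

## 1. The theorem

### Definitions

A *labelled transition system* (LTS) has an alphabet $\Sigma$, states, an initial state, transitions labelled in $\Sigma\cup\{\varepsilon\}$, and an arbitrary set of accepting runs. None of these sets need be finite. It is *deterministic* if it has no $\varepsilon$-transitions and at most one transition per state and letter.

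As usual [2], systems are complete, so that all plays of the games below are infinite. If a state has no transition on some letter, we add one to a rejecting sink. A reachability run that has already met its target remains accepting.

A *move* on a letter $a$ is a finite path labelled by a word in $\varepsilon^*a\,\varepsilon^*$. A *run* on $w=w_0w_1\cdots$ is a sequence $r=r_0r_1\cdots$ of consecutive moves from the initial state, where $r_n$ is a move on $w_n$. The language $L(A)$ is the set of words with an accepting run in $A$.

We write Eve's strategies as maps. A *translation* from $X$ to $Y$ is a map $f$ from runs of $X$ to runs of $Y$ that preserves the word and sends accepting runs to accepting runs.

- Write $X\sqsubseteq Y$ if there is a translation for which $f(r)_n$ depends only on $r_0,\dots,r_{n-1}$ and the **move** $r_n$. This is a winning strategy for Eve in the fair simulation game, and we say that $Y$ *simulates* $X$.
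- Write $X\lhd Y$ if there is a translation for which $f(r)_n$ depends only on $r_0,\dots,r_{n-1}$ and the **letter** $w_n$. This is a winning strategy for Eve in the *1-token game*. In each round of that game Adam picks a letter, Eve moves in $Y$, and then Adam moves in $X$.

An LTS $G$ is a *(1-token) ghost* of $X$ if $L(G)=L(X)$ and $X\lhd G$. An LTS $A$ is *guidable* for a class $C$ if $X\sqsubseteq A$ for every $X\in C$ with $L(X)\subseteq L(A)$.

In the *letter game* on $A$, Adam picks letters and Eve answers with moves. A strategy for Eve is a *resolver*: a map $h$ that sends each word $w$ to a run on $w$, with $h(w)_n$ depending only on $w_0,\dots,w_n$. It *succeeds on* a language $K$ if $h(w)$ is accepting for all $w\in K$. The LTS $A$ is *history-deterministic* (HD) if some resolver succeeds on $L(A)$.

We identify a play of the letter game with Eve's run. A strategy for Adam is winning if each of its plays is a rejecting run on a word of $L(A)$.

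### Statement

**Theorem 1** ([1, Theorem 1]). *Let $C$ be a class of LTSs that satisfies one of the following conditions.*

1. *Every $A\in C$ has a language-equivalent HD system in $C$.*
2. *Every $A\in C$ has a ghost in $C$, and $A\in C$ is HD whenever $A\lhd A$.*
3. *For every non-HD $A\in C$ there is a deterministic LTS $B$, over the alphabet of transitions of $A$, such that $B$ recognises the plays of a winning strategy of Adam in the letter game on $A$, and the projection $B_\Sigma$ has a ghost in $C$.*

*Then a member of $C$ is HD if and only if it is guidable for $C$.*

Here $B_\Sigma$ is obtained from $B$ by replacing each label, which is a transition of $A$, with the label of that transition.

### Previous proofs and what is new

The argument behind condition 1 goes back to Henzinger and Piterman [6]. It appears for the class of all LTSs in [2], and for parity automata in [4] and [5, Theorem 3.9].

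The only proof of the full theorem that I know is the original one [1]. It builds a separate strategy for each condition. For condition 3 it coordinates three simultaneous games through an imaginary third player.

The ideas of composing strategies and of letting Adam copy Eve are already in [1]. The simplification here is that the three conditions are instances of one statement, $(\star)$ below, applied to $L(A)$, to $A$ and to $B_\Sigma$. In particular, determinisation is itself a ghost condition. The proof in Section 2 uses no outside result.

Most of the technical work in [1] goes into applying the criteria. Sections 3–6 therefore also prove the positive results of its Table 1, with the following changes.

| Step | In [1] | Here |
|---|---|---|
| The three criteria | Three strategy constructions | One composition |
| $A\lhd A$ implies HD, for safety and reachability | Imported from [2, 3], with a further reduction for asynchronous reachability | Proved by iterating a contraction |
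| Timed ghosts | Regions, $2k$ clocks, three invariants | Lemma 5, with $k+1$ clocks and no regions |
| Visibly pushdown ghosts | A separate construction with thirteen transition schemes | The same Lemma 5 |
| Linear automata | Finite-memory determinacy, unrolling of Adam's strategy, then a ghost | A direct argument that tests only against deterministic automata |

The counterexamples of [1] are separate results and are not treated here.

## 2. Proof of Theorem 1

Suppose $A$ is HD with resolver $h$, and $L(X)\subseteq L(A)$. Sending each run of $X$ on $w$ to $h(w)$ shows that $X\sqsubseteq A$. So HD implies guidable, for every class.

Conversely, let $A$ be guidable for $C$. Then:

$$\text{If } L(X)\subseteq L(A)\text{ and } X\text{ has a ghost in } C,\text{ then } X\lhd A. \tag{$\star$}$$

Indeed, the ghost $G$ satisfies $X\lhd G\sqsubseteq A$. Compose the two translations. Move $n$ in $A$ depends only on moves $0,\dots,n$ in $G$, and these depend only on $r_0,\dots,r_{n-1}$ and $w_n$.

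The system $X$ need not belong to $C$. We choose it as follows.

**Condition 1: $X=L(A)$.** View a language $K$ as a one-state LTS whose runs are the words and whose accepting runs are the words of $K$. (A similar one-state system is used in [2].) Then $K\lhd Y$ says exactly that a resolver of $Y$ succeeds on $K$. So an HD system equivalent to $A$ is a ghost of $L(A)$. By $(\star)$ we get $L(A)\lhd A$, which says that $A$ is HD.

**Condition 2: $X=A$.** By $(\star)$ we get $A\lhd A$, so $A$ is HD.

**Condition 3: $X=B_\Sigma$.** Suppose $A$ is not HD, and let $B$ recognise the plays of Adam's winning strategy $\tau$. Their words lie in $L(A)$, so $(\star)$ gives $B_\Sigma\lhd A$, say by $f$.

In round $n$, let $\tau$ choose the letter $w_n$, let $f$ supply the move $\rho_n$ of $A$, and let $r_n$ be the path of $B$ that reads $\rho_n$. This is well defined because $f$ does not need $r_n$ to produce $\rho_n$. Since $\rho$ is a play of $\tau$, the run $r$ is accepting and $\rho=f(r)$ is rejecting. This contradicts $f$ being a translation. ∎

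## 3. The applications

The proof of the main theorem is now complete. The rest of the paper proves its applications.

**Theorem 2** (cf. [1, Table 1]). *History-determinism and guidability coincide for the following classes.*

- **(a)** *Every uniform class, as defined in Section 4. This includes pushdown automata, one-counter automata and nets, vector addition systems with states, and Parikh automata, with safety or reachability acceptance.*
- **(b)** *Safety timed automata, and reachability timed automata. For an automaton with $k$ clocks, guidability for automata with $k+1$ clocks already implies HD.*
- **(c)** *Every class of finite automata with $\omega$-regular acceptance that contains the safety automata, such as weak automata or $[i,j]$-parity automata with $i<j$. The same holds with visibly pushdown automata in place of finite automata.*
- **(d)** *Linear automata. Here guidability for deterministic linear automata already implies HD.*

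In each case we need only show that guidable implies HD. We use $(\star)$ freely, since its proof assumed nothing about $C$.

Call an acceptance condition *closed* if a run is accepting whenever each of its prefixes extends to an accepting run. Call it *open* if each accepting run has a prefix all of whose extensions are accepting. Safety is closed. Reachability is open, and so is a conjunction of two reachability conditions.

**Lemma 3.** *If $A\lhd A$ and the acceptance condition of $A$ is closed or open, then $A$ is HD.*

For safety and reachability this is due to [2, 3], and the resolver below is the copycat resolver of [3]. We verify it by Banach's fixed-point iteration. Iterated one-token strategies also occur in [4].

*Proof.* Let $f$ witness $A\lhd A$. Feed $f$ its own output: let $h(w)_n$ be its answer to $h(w)_0,\dots,h(w)_{n-1}$ and $w_n$. Then $h$ is a resolver, and $f(h(w))=h(w)$.

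If two runs on $w$ share their first $n$ moves, their images under $f$ share their first $n+1$ moves. By induction, for every run $r$ on $w$,

$$f^n(r)\text{ and }h(w)\text{ share their first } n\text{ moves.}\tag{1}$$

Now let $w\in L(A)$, and let $r$ be an accepting run on $w$.

*Closed case.* Every $f^n(r)$ is accepting. By (1), so is $h(w)$.

*Open case.* Call a finite run *secure* if Eve can continue it, letter by letter, to an accepting run whatever letters follow. If the first $n$ moves of a run are secure, then so are the first $n$ moves of its image: apply $f$ to the continuation.

The run $r$ has a secure prefix, say of length $n$. Hence the first $n$ moves of $f^n(r)$ are secure, and by (1) so are those of $h(w)$. Eve therefore wins the letter game by following $h$ until her run is secure, and then switching to a continuation that guarantees acceptance. ∎

## 4. Ghosts

A *uniform class* [1] fixes a set of storage contents, a family of partial functions on contents that includes the identity, and a family of allowed sets of accepting contents. Its automata have a finite alphabet, finitely many control states, and finitely many rules $(q,a,\varphi,q')$. Here $a\in\Sigma\cup\{\varepsilon\}$, and the allowed function $\varphi$ updates the content.

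Each automaton specifies accepting control states and an allowed set of accepting contents. The class uses one of three acceptance conditions:

- the state and the content are always accepting (safety);
- both are accepting at some common time (synchronous reachability);
- each is accepting at some time (asynchronous reachability).

Stacks and counters, with their usual operations, give the examples in Theorem 2(a). For these classes we keep the delay construction of [1, 7].

**Lemma 4.** *Every automaton $X$ in a uniform class has a ghost in that class.*

*Proof.* Store each letter in the control state and process it one round later. Let $\iota$ be the initial control state of $X$. Take a new initial state $\iota'$ and, for all letters $a,b$, the rules

- $(\iota',a,\mathrm{id},(\iota,a))$;
- $((q,a),b,\varphi,(q',b))$ for each rule $(q,a,\varphi,q')$ of $X$;
- $((q,a),\varepsilon,\varphi,(q',a))$ for each rule $(q,\varepsilon,\varphi,q')$ of $X$.

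Make $(q,a)$ accepting when $q$ is, and $\iota'$ when $\iota$ is. Keep the initial and accepting contents.

After their first transition, the new runs on $w$ perform exactly the runs of $X$ on $w$, with the same acceptance. So the languages agree. Eve wins the 1-token game by copying Adam's move of round $n$ in round $n+1$. ∎

Timed and visibly pushdown automata have no $\varepsilon$-transitions. A *timed automaton* reads letters paired with time delays. Its transitions test Boolean combinations of clock constraints and reset some clocks. In a *visibly pushdown automaton* (VPA), the input letter determines whether a transition pushes, pops or leaves the stack unchanged.

In these models a storage update cannot be postponed. We instead make the update independent of the nondeterministic choice, and postpone only the choice. The two recodings used for this are standard in spirit; compare clock copying in [13] and weakly hierarchical automata in [12].

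**Lemma 5.** *A safety finite automaton or safety VPA has a ghost of the same kind. A safety or reachability timed automaton with $k$ clocks has a ghost of the same kind with $k+1$ clocks.*

*Proof.* First recode the automaton so that **its only choice is the next control state**. That is, the current configuration and the input letter determine the storage update. Finite automata already have this property.

*Stack.* Hold the top symbol in the control state, starting with a marker for the empty stack. On a push letter, push the held symbol and hold the newly chosen one. On a pop letter, pop a symbol and hold it. The stack height is the same as in the original automaton.

*Clocks.* Use physical clocks $0,\dots,k$. Keep in the control state a map $\pi:\{1,\dots,k\}\to\{0,\dots,k\}$, initially $\pi(x)=x$, meaning that clock $x$ has the value of physical clock $\pi(x)$. Evaluate guards through $\pi$. At every step, reset the least physical clock $z$ outside the image of $\pi$. Then set $\pi(x):=z$ for each clock $x$ that the chosen transition resets.

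Original runs lift move by move to recoded runs, and recoded runs project to original runs. Both directions preserve acceptance. So it suffices to find a ghost of the recoded automaton $X$.

The ghost $G$ has control states $(p,S)$, where $p$ is a control state of $X$ and $S$ is a set of them. It starts in $(p_0,\{p_0\})$, where $p_0$ is initial in $X$. On reading a letter in state $(p,S)$, it

1. chooses $p'\in S$;
2. performs the storage update that $X$ performs from $p'$;
3. enters $(p',S')$, where $S'$ is the set of control states that $X$ could enter from $p'$ in this step.

Make $(p,S)$ safe, or final, when $p$ is. Given $p'$ and the letter, the set $S'$ is determined by the top stack symbol or by the truth values of finitely many guards. So $G$ is an automaton of the required kind.

On any word, the sequences $p_0p_1\cdots$ that $G$ can choose are exactly the control sequences of $X$, with the same storage contents. This includes runs that end in the sink, and acceptance is the same in both automata. Hence $L(G)=L(X)$. For $n\ge1$, the automaton $X$ chooses $p_n$ in round $n-1$, whereas $G$ chooses it in round $n$. Hence $X\lhd G$. ∎

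**Proof of Theorem 2(a) and (b).** Let $A$ be guidable. Lemma 4 or 5 gives a ghost of $A$ in the class. So $A\lhd A$ by $(\star)$, and $A$ is HD by Lemma 3. ∎

## 5. Finite and visibly pushdown automata

This is the only section that uses outside results. They are standard facts about automata and games, also used in [1].

The $\omega$-regular languages are closed under Boolean operations. So are the visibly pushdown $\omega$-languages over a fixed partition of the alphabet [9].

Let $\Sigma$ and $T$ be finite, and let $W\subseteq(\Sigma\times T)^\omega$. Consider the game in which, in each round, Adam picks $a\in\Sigma$ and then Eve picks $t\in T$. Adam wins if the resulting sequence is in $W$.

- If $W$ is $\omega$-regular, one player has a winning strategy computed by a deterministic finite-state machine [8].
- If $W$ is a visibly pushdown $\omega$-language, with the stack action of $(a,t)$ determined by $a$, one player has a winning strategy computed by a deterministic visibly pushdown machine reading the play. This combines the stair-parity determinisation of [10] with [11, Theorem 9].

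**Proof of Theorem 2(c).** Suppose $A$ is guidable but not HD. Let $T$ be its finite set of transition rules, and put

$$W=\{(w,t): w\in L(A)\text{ and } t\text{ does not describe an accepting run of } A\text{ on } w\}.$$

By Boolean closure, $W$ is $\omega$-regular or visibly pushdown, according to the type of $A$. A winning strategy for Eve would make $A$ HD. So Adam has a winning strategy $\tau$ computed by a machine of the corresponding type.

Let $X$ be the safety automaton that reads $w$, guesses $t$, runs this machine, and checks that each letter is the one prescribed by $\tau$. Then $L(X)\subseteq L(A)$. Lemma 5 and $(\star)$ give $X\lhd A$, say by $f$.

Now copy, as in Section 2. In each round $\tau$ chooses the letter, $f$ supplies a move of $A$, and $X$ guesses a rule that induces this move (any rule, for a move to the sink). The run of $X$ is accepting, so the run of $A$ is accepting. Thus $(w,t)\notin W$, although this play follows $\tau$. This is a contradiction. ∎

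## 6. Linear automata

A *linear* automaton is a finite Büchi automaton, with acceptance on states, whose only cycles are self-loops. Let $U_N$ be the set of infinite words in which the letter changes at most $N$ times, and let $U=\bigcup_N U_N$. Write $u^{-1}K=\{v:uv\in K\}$.

**Proof of Theorem 2(d).** Let $A$ be linear, with state set $Q$ and initial state $\iota$. Suppose it is guidable for deterministic linear automata.

*Step 1. For each $N$, some resolver succeeds on $L(A)\cap U_N$.*

Take the subset construction of $A$. Alongside the current subset $S$, record the last letter $a$ and the number of letter changes. Go to a rejecting sink if that number exceeds $N$. Call a state accepting if $A$ accepts $a^\omega$ from some member of $S$.

Outside the sink, a cycle reads only one letter $a$. The set reached from $S$ by $a^m$ is the same for all $m\ge|Q|$, because such a long path in $A$ contains a self-loop that can be repeated or removed. So this deterministic automaton is linear, and it recognises $L(A)\cap U_N$. It is therefore a ghost of that language, and $(\star)$ gives the resolver.

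*Step 2. Good transitions.*

Let $L_q$ be the set of words in $U$ accepted from $q$. Say that $q$ *handles* $K\subseteq U$ if, for every $N$, some resolver starting at $q$ succeeds on $K\cap U_N$. By Step 1, $\iota$ handles $L_\iota$.

Call a transition $q\xrightarrow{a}q'$ *good* if $q'$ handles $a^{-1}L_q$. In that case $L_{q'}=a^{-1}L_q$, since the inclusion $L_{q'}\subseteq a^{-1}L_q$ holds for every transition. In particular, $q'$ handles $L_{q'}$.

**Claim.** *If $q$ handles $L_q$, then for each letter $a$ there is a run from $q$ on $a^\omega$ that uses only good transitions, and is accepting if $a^\omega\in L_q$.*

There are finitely many transitions, and the sets $U_N$ increase. So there is an $M$ such that every transition that is not good already fails the test for $N=M$.

Take a resolver from $q$ that succeeds on $L_q\cap U_{M+1}$, and let $q_0q_1\cdots$ be its run on $a^\omega$. This run is accepting if $a^\omega\in L_q$. Suppose its first $j$ transitions are good, so that $L_{q_j}=(a^j)^{-1}L_q$. For every $v\in (a^{-1}L_{q_j})\cap U_M$ we have $a^{j+1}v\in L_q\cap U_{M+1}$. Hence the resolver, continued from $q_{j+1}$, succeeds on all these $v$. So the next transition is good, and the claim follows by induction.

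*Step 3. Eve's strategy.*

Eve always takes a good transition, and chooses one that is not a self-loop whenever she can. By the claim she always has a move. After a prefix $u$, her state $q$ satisfies $L_q=u^{-1}L_\iota$.

Let $w\in L(A)$, and fix an accepting run on $w$. Both this run and Eve's run eventually stop changing state. Choose a prefix $u$ after which neither changes state. Let $q$ be Eve's state at that point, and let $a$ be the next letter.

The accepting run loops on $a$ in an accepting state. So $ua^\omega\in L_\iota$, and hence $a^\omega\in L_q$. Eve stays in $q$ on reading $a$, so the self-loop is the only good $a$-transition from $q$. The accepting run given by the claim therefore stays in $q$. Thus $q$ is accepting, and so is Eve's run on $w$. ∎
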